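\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,centering,body={15.8cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hul}{H^1_{\mathrm{ul}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}

\title{The generalized nonisospectral Camassa-Holm equation with variable coefficients: explicit solutions, exact lifespan and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Chen and Hu (Adv. Math. 263 (2014) 154--177) found multipeakon solutions of a nonisospectral Camassa-Holm equation with constant coefficients. We solve its Cauchy problem for all real, locally integrable, time-dependent coefficients and all initial data of uniformly locally finite energy. The conservative solution is unique up to the choice of frame and is given by an explicit formula. Its lifespan is determined exactly by the spectrum of the datum, and its blow-up rate is found with optimal constants. For integrable data of finite energy, every blow-up is asymptotic to an explicit 1-peakon solution.
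\end{abstract}
\begin{quote}
\noindent{\bfseries Keywords:} Nonisospectral Camassa-Holm equation; Conservative solutions; Triangular factorization; Multipeakons; Blow-up
\end{quote}

\section{Introduction}
The Camassa-Holm equation \cite{CH}
\begin{equation}\label{CH}
m_t+(um)_x+mu_x=0,\qquad 2m=4u-u_{xx},
\end{equation}
is an integrable model of shallow water waves. Its best known solutions are the multipeakons
\begin{equation}\label{peak}
u(x,t)=\frac12\sum_{j=1}^Nm_j(t)e^{-2|x-x_j(t)|},
\end{equation}
which Beals, Sattinger and Szmigielski \cite{BSS} expressed by Hankel determinants.

Much is known about \eqref{CH} beyond this finite-dimensional family. Global conservative solutions were constructed in \cite{BC,HR} and proved unique in \cite{BCZ}. McKean \cite{McK} integrated the equation by Fredholm determinants, and Li \cite{Li} by a factorization in the Hilbert-Schmidt group. Inverse spectral theory now covers colliding peakons \cite{EK1}, irregular step-like data \cite{EK2} and infinitely many peakons \cite{CEK}.

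Chang, Chen and Hu \cite{CCH} introduced the generalized nonisospectral Camassa-Holm (GNCH) equation
\begin{equation}\label{GNCH}
m_t+(vm)_x+mv_x=0,\qquad v=(r+s)u-r\int_x^\infty u\,dy,\qquad 2m=4u-u_{xx}.
\end{equation}
They obtained its $N$-peakon solutions for constants $r,s$ with $r+2s\neq0$. For functions $r(t),s(t)$ they left the $N$-peakon problem open, except when $r=0$ or $s=0$. Later work treats nonisospectral systems with cubic nonlinearity \cite{CHL,ZQ}. We know of no earlier solution of the Cauchy problem for \eqref{GNCH} with $r\not\equiv0$, and this is the case that concerns us.

Throughout, $r,s\in L^1_{\rm loc}(\R)$ are real and $R(t)=\int_0^tr\,d\tau$. The datum $u_0$ belongs to the space $\Hul$ of real functions with $\sup_x\int_x^{x+1}(u^2+u_x^2)<\infty$. No sign condition is imposed. If the integral in \eqref{GNCH} diverges, it is replaced by another primitive. We prove the following.
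\begin{enumerate}
\item The conservative solution exists exactly as long as $-\partial_x^2+1+R(t)m_0$ remains strictly positive, whatever $s$ is. It is unique up to translations and has an explicit formula (Theorem \ref{main}).
\item At a finite endpoint $t_*$ of the lifespan, all limit points of $|R(t)-R(t_*)|\,\|u(t)\|_\infty$ lie in $[\frac12,1]$, and both constants are attained. So the amplitude itself blows up.
\item For multipeakon data the formula reduces to Hankel determinants (Theorem \ref{hankel}). This answers the question of \cite{CCH}, and includes collisions and the case $r+2s=0$.
\item For $u_0\in H^1\cap L^1$, every solution that blows up is asymptotic to a 1-peakon solution, whose amplitude and position are explicit (Theorem \ref{profile}).
\end{enumerate}

The idea is to write \eqref{GNCH} in Lagrangian variables as a nonisospectral Toda equation for a bounded integral operator. A triangular factorization reduces this to the Riccati equation $\dot J=-rJ^2$. In the isospectral setting the factorization method is due to Symes \cite{Sy} for the Toda lattice and to Li \cite{Li} for \eqref{CH}. Our Lagrangian variables are adapted from \cite{BC,HR}, and we select characteristics as in \cite{BCZ}.

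Section 2 recalls the result of \cite{CCH}. Section 3 collects the identities that we need. The main theorem is stated and proved in Section 4. Section 5 treats multipeakons, finite energy and constant coefficients, and Section 6 concludes.

\section{Review of the work by Chang et al.}
Given distinct nonzero real numbers $\nu_1,\dots,\nu_N$ and positive numbers $a_1,\dots,a_N$, put
\[
S_k=\sum_{i=1}^N\nu_i^ka_i,\qquad \Delta_k^l=\det(S_{i+j+l})_{i,j=0}^{k-1},\qquad \Delta_0^l=1,
\]
and
\begin{equation}\label{xm}
x_j=\frac12\log\frac{2\Delta_{N-j+1}^0}{\Delta_{N-j}^2},\qquad
m_j=\frac{2\Delta_{N-j+1}^0\Delta_{N-j}^2}{\Delta_{N-j+1}^1\Delta_{N-j}^1}.
\end{equation}
The moments in \cite{BSS,CCH} contain an extra mass $\frac12$ at the origin, which adds $\frac12\Delta_k^2$ to $\Delta_{k+1}^0$. With that mass removed, their results read as follows.

\begin{theorem}[Chang, Chen and Hu; Beals, Sattinger and Szmigielski for $r=0$]\label{old}
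Let $r,s$ be constants with $r+2s\ne0$, and let $\dot\nu_i=r$, $\dot a_i=(r+2s)a_i/\nu_i$. While $\Delta_1^1,\dots,\Delta_N^1$ are nonzero, \eqref{peak} and \eqref{xm} give a solution of \eqref{GNCH}, in the sense that
\[
\dot x_j=v(x_j),\qquad \dot m_j=-\tfrac12\big(v_x(x_j+)+v_x(x_j-)\big)m_j .
\]
\end{theorem}

They also found a Lax pair, whose spatial part is
\begin{equation}\label{spec}
f_{xx}=(1+zm)f,
\end{equation}
with $\dot z=-r$.

\textbf{Remark:} Theorem \ref{old} is used below only with $r=0$, $s=1$, to identify the amplitudes in Theorem \ref{hankel}.

\section{Lagrangian and operator identities}
We abbreviate
\[
\gamma=r+s,\qquad \kappa=r+2s,\qquad \omega=\tfrac32r+s,\qquad \Lambda=|r|+|s|.
\]
Hilbert spaces are real, $a\otimes b$ is the operator $g\mapsto\ip bg a$, and $\hat a=a/\|a\|$. The Hilbert-Schmidt norm is $\|\cdot\|_2$. We write $\Pi_y$ for the projection of $L^2(\R)$ onto $L^2(y,\infty)$, and $F_y$ for the compression $\Pi_yF\Pi_y$ of an operator $F$, acting in $L^2(y,\infty)$.

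\subsection{The spectral problem}
For $u\in\Hul$ let $p=u-\frac12u_x$, so that $m=p_x+2p$ as a distribution. Let $\cK[u]$ be the operator in $L^2(\R)$ with kernel
\begin{equation}\label{kernel}
e^{-|x-y|}\,p(\min\{x,y\}).
\end{equation}

\begin{lemma}\label{form}
The operator $\cK=\cK[u]$ is bounded and self-adjoint.
\begin{enumerate}
\item[(i)] The map $\phi\mapsto g=\phi-\phi'$ is unitary from $H^1(\R)$ onto $L^2(\R)$, and $\ip{\cK g}g=m(\phi^2)$.
\item[(ii)] The map $f\mapsto\Psi=\frac12(f-f')$ is a bijection from $H^1(y,\infty)$ onto $L^2(y,\infty)$. The function $f$ solves \eqref{spec} on $(y,\infty)$ if and only if $(1+z\cK_y)\Psi$ is a multiple of $e^{-x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $1-\partial_x$ has the inverse $g\mapsto\int_x^\infty e^{x-x'}g(x')dx'$. The part of \eqref{kernel} with $x<y$ sends $g$ to $p\phi$, and $\|p\phi\|\le C\|\phi\|_{H^1}$ by the Sobolev inequality on unit intervals. Hence $\cK$ is bounded and $\ip{\cK g}g=\int p\,(2\phi^2-(\phi^2)')=m(\phi^2)$. In (ii) we have $\cK_y\Psi=\frac12pf+\int_y^xe^{x'-x}p\Psi\,dx'$, so that $(\partial_x+1)(1+z\cK_y)\Psi=\frac12(f-f''+zmf)$.
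\end{proof}

From now on $\cK=\cK[u_0]$. Equation \eqref{spec} is a linear system for $(f,f'-zpf)$ with locally integrable coefficients, so its solutions extend uniquely to $\R$. If $1+z\cK_y$ is invertible for some $y$, then \eqref{spec} with $m=m_0$ has, up to a factor, exactly one nonzero solution $f_z$ that is in $H^1$ near $+\infty$. We put
\[
\Psi_z=\tfrac12(f_z-f_z').
\]
This applies if $1+z\cK$ is positive and invertible. If $u_0\in H^1(0,\infty)$, then $\|\cK_y\|\to0$ as $y\to\infty$, and it applies to every real $z$. In that case each nonzero eigenvalue $-1/\lambda$ of $\cK$ is simple, with eigenfunction $\Psi_\lambda$. Moreover, writing $\Pi_y\Psi_z=\rho(y)(1+z\cK_y)^{-1}e^{-x}$, we see that as $y\to\infty$
\begin{equation}\label{jost}
e^yf_z(y)\to1\iff\rho(y)\to1\iff\|\Psi_z-e^{-x}\|_{L^2(y,\infty)}=o(e^{-y}).
\end{equation}

Let $I_*$ be the connected component of $0$ in the open set
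\[
\{t\in\R:\ 1+R(t)\cK\text{ is invertible}\}.
\]
On $I_*$ the operator $1+R\cK$ is positive, and we define
\begin{equation}\label{JH}
J(t)=\cK(1+R(t)\cK)^{-1},\qquad H(t)=\exp\int_0^t\kappa(\tau)J(\tau)\,d\tau .
\end{equation}

\subsection{Lagrangian identities}
Here a prime is the derivative in a label $\xi\in\R$. For $C\geq1$ let $\mathcal O_C$ be the set of $(q,U,h)\in L^\infty\times W^{1,\infty}\times L^\infty$ of norm at most $C$ such that $\int_\xi^\eta q\ge(\eta-\xi)/C-C$ whenever $\xi<\eta$. The union of these sets is open. On it define
\[
P(\xi)=\frac12\int_\R E(\xi,\eta)(U^2q+h)(\eta)\,d\eta,\qquad
Q(\xi)=\int_\R\operatorname{sgn}(\eta-\xi)E(\xi,\eta)(U^2q+h)(\eta)\,d\eta,
\]
where $E$ is symmetric and $E(\xi,\eta)=\exp(-2\int_\xi^\eta q)$ for $\xi<\eta$. Then
\begin{equation}\label{PQ}
P'=Qq,\qquad Q'=(4P-2U^2)q-2h.
\end{equation}
We consider the system
\begin{equation}\label{lag}
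\dot q=\gamma U'+rUq,\quad \dot U=-\gamma Q-2rP,\quad \dot h=\big[\gamma(U^3-2UP)-rUQ\big]'-3rUh.
\end{equation}
Let $X_0$ be the inverse of $x\mapsto x+\int_0^x(u_0^2+\frac14u_{0x}^2)$. The initial values are $q=X_0'$, $U=u_0\circ X_0$ and $h=1-q$. They lie in some $\mathcal O_C$.

\begin{lemma}\label{local}
This problem has a unique maximal solution, on an open interval $I_{\max}$. It does not stay in one $\mathcal O_C$ up to a finite endpoint of $I_{\max}$.
\end{lemma}
\begin{proof}
On $\mathcal O_C$ we have $E\le e^{2C-2|\xi-\eta|/C}$ and $|E-\tilde E|\le2|\xi-\eta|e^{2C-2|\xi-\eta|/C}\|q-\tilde q\|_\infty$. With \eqref{PQ}, this shows that $P$ and $Q$ are bounded Lipschitz maps from $\mathcal O_C$ to $W^{1,\infty}$. So the right side of \eqref{lag} is $rF_1+sF_2$, with $F_1,F_2$ bounded and Lipschitz on each $\mathcal O_C$. Picard iteration applies.
\end{proof}

Put
\[
n=Uq-\tfrac12U',\qquad l=h-UU',\qquad L=P-\tfrac12Q-\tfrac12U^2.
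\]
By \eqref{PQ}, $L'=l-2Lq$. Define $\alpha,\beta$ by the linear system
\begin{equation}\label{ab}
\dot\alpha=2sL\beta-\omega U\alpha,\qquad \dot\beta=-\gamma\alpha+\omega U\beta,
\end{equation}
with $\beta=\sqrt{X_0'}$ and $\alpha=p_0(X_0)\beta$ at $t=0$, where $p_0=u_0-\frac12u_{0x}$.

\begin{lemma}\label{roots}
On $I_{\max}$ we have
\begin{equation}\label{nl}
\dot n=-sL'-rl,\qquad \dot l=-2s(UL)'-3rUl,
\end{equation}
and $q=\beta^2$, $n=\alpha\beta$, $l=\alpha^2$. Consequently
\begin{equation}\label{hU}
h=U^2\beta^2+(U\beta-\alpha)^2,\qquad U'=2\beta(U\beta-\alpha).
\end{equation}
\end{lemma}
\begin{proof}
From \eqref{PQ} and \eqref{lag},
\[
\dot n=s(2P-Q-U^2)q-\gamma l,\qquad \dot l=\big[\gamma U^3-sU(2P-Q)\big]'-3rUh.
\]
These are the equations \eqref{nl}. Since $(UL)'=Ul-2Ln$, we obtain the linear system
\[
\dot q=2\omega Uq-2\gamma n,\qquad \dot n=2sLq-\gamma l,\qquad \dot l=4sLn-2\omega Ul.
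\]
By \eqref{ab}, $(\beta^2,\alpha\beta,\alpha^2)$ solves the same system with the same initial values.
\end{proof}

Let $W(\cdot,t)$ be any primitive of $n$ that is continuous in $t$, and set
\begin{equation}\label{X}
X=X_0+\int_0^t(\omega U+rW)\,d\tau,\qquad A=\alpha e^X,\qquad B=\beta e^{-X}.
\end{equation}
Then $X'=q$, so $X(\cdot,t)$ is nondecreasing and onto $\R$. Also $\int_\xi^\infty B^2=\frac12e^{-2X}$ and $\int_{-\infty}^\xi A^2=Le^{2X}$. Thus \eqref{ab} becomes
\begin{equation}\label{AB}
\dot A=2sB\int_{-\infty}^\xi A^2+rWA,\qquad \dot B=-2\gamma A\int_\xi^\infty B^2-rWB,\qquad W'=AB.
\end{equation}

\subsection{Operator identities}
Let $V(t)$ be the operator in $L^2(d\xi)$ with kernel $A(\xi)B(\eta)1_{\xi<\eta}$, and put
\[
K=V+V^*,\qquad e_\xi=1_{(\xi,\infty)}B,\qquad d_\xi=1_{(-\infty,\xi)}A.
\]
On compact time intervals the kernel is $O(e^{-|\xi-\eta|/C})$, and its time derivative is $O(\Lambda e^{-|\xi-\eta|/C})$. So $V$ is bounded and absolutely continuous in norm. The unitary map $g\mapsto\sqrt{X_0'}\,g\circ X_0$ identifies $\cK$ with $K(0)$ and $\Pi_{X_0(\xi)}$ with $\Pi_\xi$. We use this identification without further comment.

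\begin{lemma}\label{ident}
We have $\Pi_\xi K(1-\Pi_\xi)=e_\xi\otimes d_\xi$ and
\begin{gather}
\|e_\xi\|^2=\tfrac12e^{-2X},\quad \|e_\xi\|^2\|d_\xi\|^2=\tfrac12L,\quad \ip{K\hat e_\xi}{\hat e_\xi}=U,\quad \|K_\xi\|_2^2=\int_\xi^\infty l,\label{static}\\
\dot K=2sV^*V-2\gamma VV^*-r(V^2+V^{*2})=-rK^2+\kappa[K,V].\label{lax}
\end{gather}
In particular $|U|\le\|K\|$ and $0\le L\le2\|K\|^2$.
\end{lemma}
\begin{proof}
Since $(Ue^{-2X})'=-2ne^{-2X}$, we have $\ip{Ke_\xi}{e_\xi}=\int_\xi^\infty ne^{-2X}=\frac12Ue^{-2X}$. The other static identities follow directly from the definitions. For $\xi<\eta$, \eqref{AB} gives
\[
\dot K(\xi,\eta)=2sB(\xi)B(\eta)\int_{-\infty}^\xi A^2-2\gamma A(\xi)A(\eta)\int_\eta^\infty B^2-rA(\xi)B(\eta)\int_\xi^\eta AB.
\]
The three kernels on the right are those of $V^*V$, $VV^*$ and $V^2$. Finally $[K,V]=V^*V-VV^*$.
\end{proof}

Let $T$ be the solution of $\dot T=\kappa TV$, $T(0)=1$. The operators $F$ with $\Pi_\xi F=\Pi_\xi F\Pi_\xi$ form a closed algebra, on which $F\mapsto F_\xi$ is multiplicative. It contains $V$, hence $T$ and $T^{-1}$. Therefore $T_\xi$ is invertible, $\|T_\xi^{\pm1}\|\le\|T^{\pm1}\|$ and $\dot T_\xi=\kappa T_\xi V_\xi$.

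\begin{lemma}\label{factor}
We have $I_{\max}\subset I_*$, and on $I_{\max}$
\begin{equation}\label{fact}
TKT^{-1}=J,\qquad TT^*=H,\qquad T_\xi T_\xi^*=H_\xi,\qquad T_\xi K_\xi T_\xi^*=(JH)_\xi.
\end{equation}
The operator $K(t)$ is unitarily equivalent to $J(t)$. For a suitable choice of the factor in $f_{R(t)}$,
\begin{equation}\label{TB}
T_\xi e_\xi=\Pi_\xi\Psi_{R(t)}\qquad\text{for all }\xi.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{lax}, $J_1=TKT^{-1}$ satisfies $\dot J_1=-rJ_1^2$. Hence $Z=(1+R\cK)J_1-\cK$ satisfies $\dot Z=-rZJ_1$ and $Z(0)=0$, so $Z=0$. It follows that $(1+R\cK)(1-RJ_1)=1$. A surjective self-adjoint operator is invertible, so $I_{\max}\subset I_*$ and $J_1=J$. Next, $\frac d{dt}(TT^*)=\kappa TKT^*=\kappa JTT^*$, so $TT^*=H$. Compression gives the rest of \eqref{fact}. The unitary operator $H^{-1/2}T$ conjugates $K$ to $J$.

For $\eta>\xi$ we have $W(\eta)B(\eta)=W(\xi)B(\eta)+(V^*e_\xi)(\eta)$. So \eqref{AB} gives $\dot e_\xi=-(\kappa V_\xi+rK_\xi+rW(\xi))e_\xi$, and $\phi_\xi=T_\xi e_\xi$ satisfies
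\begin{equation}\label{phi}
\dot\phi_\xi=-r\big(T_\xi K_\xi T_\xi^{-1}+W(\xi)\big)\phi_\xi.
\end{equation}
Let $\equiv$ denote equality modulo multiples of $e_\xi(0)$. By Lemma \ref{ident}, $\Pi_\xi\cK g\equiv\cK_\xi\Pi_\xi g$ for all $g$. Applying $\cK T=(1+R\cK)TK$ to $e_\xi$ and projecting, we get
\[
\cK_\xi\phi_\xi\equiv(1+R\cK_\xi)T_\xi K_\xi e_\xi.
\]
Thus $\chi=(1+R\cK_\xi)\phi_\xi$ satisfies $\dot\chi\equiv-rW(\xi)\chi$ and $\chi(0)\equiv0$, whence $\chi\equiv0$. Since $\Pi_\eta\phi_\xi=\phi_\eta\neq0$ for $\xi<\eta$, the $\phi_\xi$ are restrictions of one nonzero function. Lemma \ref{form}(ii) gives \eqref{TB}.
\end{proof}

\begin{corollary}\label{life}
$I_{\max}=I_*$.
\end{corollary}
\begin{proof}
Suppose that an endpoint $t_1$ of $I_{\max}$ lies in $I_*$. Then $\|K\|=\|J\|$ is bounded up to $t_1$, and so are $U$ and $L$. At $t=0$ we have $q+h=1$, so by \eqref{hU} the function $\alpha^2+\beta^2$ is bounded above and away from zero. By \eqref{ab} this persists up to $t_1$. In particular $q$, $U'$ and $h$ stay bounded. If $\xi<\eta$ and $X(\eta)-X(\xi)\le1$, then $\int_\xi^\eta(\alpha^2+\beta^2)\le e^2L(\eta)+1$, so $\eta-\xi$ is bounded by a constant. Hence the solution stays in one $\mathcal O_C$, contrary to Lemma \ref{local}.
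\end{proof}

\section{The GNCH equation with variable coefficients}
We write \eqref{GNCH} and its energy balance in the form
\begin{align}
&u_t+vu_x+\gamma\mathcal P_x+2r\mathcal P=0,\qquad \mathcal P=\tfrac12e^{-2|\cdot|}*(u^2+\mu),\label{w1}\\
&\partial_t\mu+(v\mu)_x=\big[\gamma(u^3-2u\mathcal P)-ru\mathcal P_x\big]_x-3ru\mu.\label{w2}
\end{align}
For smooth $u$, with $\mu=u^2+\frac14u_x^2$ and $v_x=\gamma u_x+ru$, the operator $\frac12(4-\partial_x^2)$ turns \eqref{w1} into $m_t+(vm)_x+mv_x=0$, and \eqref{w2} follows from \eqref{w1}.

In analogy with \cite{BC,HR}, a \emph{conservative solution} with datum $u_0$ on an interval $I\ni0$ is a distributional solution $(u,\mu,v)$ of \eqref{w1}--\eqref{w2} such that:
\begin{itemize}
\item $u$ is continuous on $\R\times I$, $u(\cdot,t)\in H^1_{\rm loc}$ and $u(\cdot,0)=u_0$;
\item $\mu(t)\ge(u^2+\frac14u_x^2)dx$ is a vaguely continuous family of measures, with equality at $t=0$, and $\sup_x\mu(t)([x,x+1])$ is bounded on compact subsets of $I$;
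\item $v=\gamma u+r\int_0^xu\,dy+v_0(t)$ with $v_0\in L^1_{\rm loc}(I)$.
\end{itemize}
The solution is \emph{normalized} if the improper integral $\int_x^\infty u\,dy$ converges and $v$ is as in \eqref{GNCH}. A \emph{translation} replaces $x$ by $x-D(t)$ and adds $\dot D$ to $v$, where $D$ is locally absolutely continuous and $D(0)=0$. It maps conservative solutions to conservative solutions.

\begin{theorem}\label{main}
Let $r,s\in L^1_{\rm loc}(\R)$ and $u_0\in\Hul$.
\begin{enumerate}
\item[(a)] A conservative solution exists on an interval $I\ni0$ if and only if $I\subset I_*$. It is unique up to translations. The equality $\mu(t)=(u^2+\frac14u_x^2)dx$ holds for almost every $t$ with $r(t)+s(t)\ne0$, and for all $t$ if $r+s\equiv0$.
\item[(b)] Let $J,H$ be as in \eqref{JH}. For $y\in\R$ and $t\in I_*$ put $g=H_y^{-1}\Pi_y\Psi_{R(t)}$. With a suitable factor in $f_{R(t)}$, the solution is given by
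\begin{equation}\label{formula}
\cX(y,t)=-\frac12\log\big(2\ip{Hg}g\big),\qquad u(\cX(y,t),t)=\frac{\ip{JHg}g}{\ip{Hg}g}.
\end{equation}
The map $\cX(\cdot,t)$ is continuous, nondecreasing and onto $\R$.
\item[(c)] If $u_0\in H^1(0,\infty)$ and $\int_0^\infty u_0$ converges, there is exactly one normalized solution on $I_*$. It is given by \eqref{formula} with $e^xf_{R(t)}(x)\to1$ as $x\to\infty$.
\item[(d)] Let $t_*$ be a finite endpoint of $I_*$, $\lambda_*=R(t_*)$ and $c(t)=1/(R(t)-\lambda_*)$. Then
\begin{equation}\label{rate}
\frac12\le\liminf_{t\to t_*}\frac{\|u(t)\|_\infty}{|c(t)|}\le\limsup_{t\to t_*}\frac{\|u(t)\|_\infty}{|c(t)|}\le1.
\end{equation}
\end{enumerate}
\end{theorem}

Two lemmas connect conservative solutions with the system \eqref{lag}.

\begin{lemma}\label{exist}
Define $u(X,t)=U$ and $v(X,t)=\dot X$, and let $\mu(t)$ be the image of $h\,d\xi$ under $X(\cdot,t)$. This is a conservative solution on $I_*$, and it has the last property in Theorem \ref{main}(a).
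\end{lemma}
\begin{proof}
By \eqref{hU}, $U$ is constant on intervals where $X$ is constant. So $u$ is well defined, and it is continuous because $(\xi,t)\mapsto(X,t)$ is continuous and proper. The image of $q\,d\xi$ is $dx$. For a test function $\phi$ we have $\int u\phi'dx=-\int U'\phi(X)d\xi$. Hence, by \eqref{hU}, $u\in H^1_{\rm loc}$ and $u_x(X)q=U'$, and the image of $1_{\beta\ne0}h\,d\xi$ is $(u^2+\frac14u_x^2)dx$. The local bound on $\mu$ follows from the definition of $\mathcal O_C$. Since $(W+\frac12U)'=Uq$, the function $v$ has the required form. Also $P=\mathcal P(X)$, and $Q=\mathcal P_x(X)$ almost everywhere on $\{q>0\}$. Now \eqref{lag} gives
\begin{align*}
\frac d{dt}\int\phi(X)Uq\,d\xi&=\int\phi(X)(\dot Uq-\dot XU')\,d\xi,\\
\frac d{dt}\int\phi(X)h\,d\xi&=\int\phi'(X)\big(\dot Xh-[\gamma(U^3-2UP)-rUQ]q\big)d\xi-3r\int\phi(X)Uh\,d\xi.
\end{align*}
These are \eqref{w1} and \eqref{w2}.

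For almost every $\xi$, the vector $(\alpha,\beta)$ never vanishes. On the set of times where $\beta=0$ we have $0=\dot\beta=-\gamma\alpha$ almost everywhere. By Fubini's theorem, $\{(\xi,t):\beta=0,\ \gamma\ne0\}$ is a null set. If $\gamma\equiv0$, then $\beta>0$ by \eqref{ab}.
\end{proof}

\begin{lemma}\label{unique}
If a conservative solution exists on $I$, then $I\subset I_*$ and the solution is a translate of the one in Lemma \ref{exist}.
\end{lemma}
\begin{proof}
We may assume that $I$ is compact. Then $u$, $\mathcal P$ and $\mathcal P_x$ are bounded. Fix a test function $\chi$ with $\int\chi=1$. Let $M(\cdot,t)$ be the primitive of $dx+\mu(t)$ for which $\int M\chi\,dx$ is constant in $t$ and $M(\cdot,0)=X_0^{-1}$. Integrating \eqref{w2} in $x$ gives $M_t+vM_x=G$, where
\begin{equation}\label{G}
G_x=\big[v+\gamma(u^3-2u\mathcal P)-ru\mathcal P_x\big]_x-3ru\mu,\qquad\int G\chi\,dx=\int\chi v\,dM.
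\end{equation}
Since $|u_x|dx\le dM$ and $\mathcal P_{xx}=(4\mathcal P-2u^2)dx-2\mu$, we have $|dG|\le C\Lambda\,dM$.

Let $Y$ be the continuous nondecreasing inverse of $M$. If $|dF|\le C\,dM$, let $F^\flat$ be the $C$-Lipschitz function that satisfies $F^\flat(M(x))=F(x)$ off the atoms of $\mu$ and is affine across the jumps of $M$. Then $(F^\flat)'=(dF/dM)\circ Y$. If $F$ is continuous, then $F^\flat=F\circ Y$. Also $(u\mathcal P_x)^\flat=u^\flat\mathcal P_x^\flat$.

Let a superscript $\eps$ denote convolution in $x$ with a nonnegative mollifier supported in $[-\eps,\eps]$. The functions $F^\eps\circ(M^\eps)^{-1}$ are $C$-Lipschitz, and
\begin{equation}\label{conv}
F^\eps\circ(M^\eps)^{-1}\to F^\flat\qquad\text{locally uniformly}.
\end{equation}
Indeed $|(M^\eps)^{-1}(b)-Y(b)|\le\eps$, and $F$ is the sum of a multiple of $M$ and a function continuous at $Y(b)$.

Let $b(\xi,t)$ and $b_\eps(\xi,t)$ be the flows of $G^\flat$ and $G^\eps\circ(M^\eps)^{-1}$, starting from $\xi$ at $t=0$. By Gronwall's inequality and \eqref{conv}, $b(\cdot,t)$ is bi-Lipschitz and $b_\eps\to b$. Put $X=Y\circ b$ and $X_\eps=(M^\eps)^{-1}\circ b_\eps$, so that $X_\eps\to X$. As in \cite[Section 8.1]{AGS}, introduce the averaged velocity $v_\eps=(vM_x)^\eps/M^\eps_x$. Then $M^\eps_t+v_\eps M^\eps_x=G^\eps$. Hence $\dot X_\eps=v_\eps(X_\eps)$, and \eqref{w1} gives
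\[
\frac d{dt}u^\eps(X_\eps,t)=\Big(-\gamma\mathcal P_x^\eps-2r\mathcal P^\eps+\big[v_\eps u^\eps_x-(vu_x)^\eps\big]\Big)(X_\eps,t).
\]
The value $v_\eps(x)$ is an average of $v$ over $\Omega=[x-\eps,x+\eps]$. So the square bracket is bounded by
\[
C\eps^{-1}\|v_x\|_{L^1(\Omega)}\|u_x\|_{L^1(\Omega)}\le C'\Lambda\|u\|_{H^1(\Omega)}^2.
\]
This is $O(\Lambda)$ and tends to zero for almost every $t$. By dominated convergence, $U=u(X,t)$ satisfies
\[
\dot X=v(X,t),\qquad \dot U=-\gamma\,\mathcal P_x^\flat\circ b-2r\mathcal P(X,t).
\]

Put $q=X'$ and $h=b'-X'\ge0$. If $dF=F_1dx+F_2\,d\mu$, then
\begin{equation}\label{chain}
(F^\flat\circ b)'=F_1(X)q+F_2(X)h.
\end{equation}
The triple $(q,U,h)$ stays in one $\mathcal O_C$, because $b$ is bi-Lipschitz and $b(\eta)-b(\xi)\le C(X(\eta)-X(\xi)+1)$ for $\xi<\eta$. The images of $q\,d\xi$ and $h\,d\xi$ under $X$ are $dx$ and $\mu$. Therefore $\mathcal P(X)=P$. The functions $\mathcal P_x^\flat\circ b$ and $Q$ agree where $X$ is not an atom, and they have the same derivative by \eqref{chain} and \eqref{PQ}. So they are equal.

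Differentiate $\dot X=v(X)$ and $\dot b=G^\flat(b)$ in $\xi$, using \eqref{G} and \eqref{chain}. We find that $(q,U,h)$ satisfies the integral form of \eqref{lag} in distributions. The right side has norm $O(\Lambda)$, so the triple is norm continuous and solves \eqref{lag} in the sense of Lemma \ref{local}, with the same initial values. Hence $I\subset I_{\max}=I_*$ and the two triples coincide. The two maps $X$ then differ by a function $D(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) This is Lemmas \ref{exist} and \ref{unique}.

(b) Let $y=X_0(\xi)$. By \eqref{fact} and \eqref{TB}, $g=(T_\xi^*)^{-1}e_\xi$. Therefore $\ip{Hg}g=\|e_\xi\|^2$ and $\ip{JHg}g=\ip{Ke_\xi}{e_\xi}$. Now \eqref{static} gives \eqref{formula}, with $\cX(y,t)=X(\xi,t)$. A translation amounts to multiplying $\Psi_{R(t)}$ by $e^{-D(t)}$.

(c) By \eqref{nl} and Gronwall's inequality, the values of $1+\int_0^\eta l$ on a compact time interval are comparable, uniformly in $\eta>0$. Hence $\int_0^\infty l$ is finite and locally bounded in $t$. It follows that $\|K_\xi\|$, $U$ and $L$ tend to zero as $\xi\to\infty$. By \eqref{nl} again, $W=-\int_\xi^\infty n$ converges for all $t$, with
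\begin{equation}\label{W}
\dot W=-sL+r\int_\xi^\infty l.
\end{equation}
Take this $W$ in \eqref{X}. Then $W=-\int_X^\infty u\,dy-\frac12U$, so the solution is normalized. A translation between two normalized solutions has $\dot D=0$, which gives uniqueness.

As $\xi\to\infty$, the norm of the coefficient in \eqref{phi} tends to zero in $L^1_{\rm loc}(dt)$. Hence
\begin{equation}\label{asym}
T_\xi e_\xi=e_\xi(0)+o(\|e_\xi(0)\|).
\end{equation}
By \eqref{TB} and \eqref{jost}, this is the stated normalization of $f_{R(t)}$.

(d) The equations are invariant under $(u,r,s)\mapsto(-u,-r,-s)$. So we may assume that $\lambda_*<0$. Then $-1/\lambda_*=\max\spec\cK$ and $c\to+\infty$. For $t$ near $t_*$ we have $R<0$, hence $J\ge\cK$, and Lemma \ref{factor} gives
\begin{equation}\label{semi}
K\ge-C_0,\qquad \|K\|=\max\spec K=c,\qquad\text{where }C_0=\|\cK\|.
\end{equation}
The bound $|U|\le\|K\|$ proves the upper estimate. Also $\mu([x,x+1])\le e^2\sup L+\sup U^2\le Cc^2$. So $\tilde u=u/c$ is bounded in $\Hul$.

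Split $L^2(d\xi)=L^2(\beta\ne0)\oplus L^2(\beta=0)$. The first diagonal block of $K$ is equivalent to $\cK[u(t)]$, by $g\mapsto\beta\,g\circ X$. The second is zero. The norm of the nonnegative operator $K+C_0$ is at most the sum of the norms of its diagonal blocks. So $\max\spec\cK[u(t)]\ge c-C_0$. By Lemma \ref{form}(i), $\tilde m=m/c$ satisfies
\begin{equation}\label{mt}
\sup_{\|\phi\|_{H^1}=1}\tilde m(\phi^2)\ge1-\frac{C_0}c,\qquad\inf_{\|\phi\|_{H^1}=1}\tilde m(\phi^2)\ge-\frac{C_0}c.
\end{equation}
Suppose that $\|\tilde u\|_\infty\le\sigma_1<\sigma<\frac12$ along a sequence $t\to t_*$. The function $F=3\sigma+\tilde u$ takes values in $[2\sigma,3\sigma+\sigma_1]$, and $F-F''=2\tilde m+3(\sigma-\tilde u)\ge2\tilde m$. For a test function $\phi$ we have $F'(\phi^2/F)'\le\phi'^2$. Hence
\[
\|\phi\|_{H^1}^2\ge\tilde m\Big(\frac{2\phi^2}F\Big)=\frac{\tilde m(\phi^2)}{2\sigma}+\tilde m(\psi^2),\qquad \psi=\phi\sqrt{\frac2F-\frac1{2\sigma}}.
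\]
The square root is a smooth function of $\tilde u\in[-\sigma_1,\sigma_1]$, so $\|\psi\|_{H^1}\le C\|\phi\|_{H^1}$. Now \eqref{mt} gives $1\ge1/(2\sigma)-O(1/c)$, a contradiction.
\end{proof}

\textbf{Remark:} Both constants in \eqref{rate} are attained. A nonzero constant datum gives $u=u_0/(1+2u_0R)=\frac12c(t)$. For data in $H^1(\R)$ the limit is $1$, by Theorem \ref{profile} below.

\textbf{Remark:} For constant $r\ne0$, the hypothesis of (c) is also necessary. Indeed, if $u_0\notin H^1(0,\infty)$, then $\int_0^\infty l=\infty$ at all times. By \eqref{nl}, $\int_0^\infty u$ then cannot converge at two different times.

\section{The special cases of Theorem \ref{main}}
In this section $u_0\in H^1(\R)$ unless stated otherwise. Then $\cK$ is a Hilbert-Schmidt operator, with simple nonzero eigenvalues $-1/\lambda_i$. When $e^xf_{\lambda_i}(x)\to1$ as $x\to\infty$, we put
\begin{equation}\label{data}
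\nu_i(t)=R(t)-\lambda_i,\qquad a_i(t)=\frac1{\|f_{\lambda_i}\|_{H^1}^2}\exp\int_0^t\frac{r(\tau)+2s(\tau)}{R(\tau)-\lambda_i}\,d\tau.
\end{equation}
Thus $\|\Psi_{\lambda_i}\|^2=1/(4a_i(0))$, and $J$ and $H$ act on $\Psi_{\lambda_i}$ by the factors $1/\nu_i$ and $a_i(t)/a_i(0)$.

\subsection{Multipeakon data}
\begin{theorem}\label{hankel}
Let $r,s\in L^1_{\rm loc}(\R)$ and $u_0=\frac12\sum_{j=1}^Nm_j^0e^{-2|x-y_j|}$, with $y_1<\dots<y_N$ and $m_j^0\ne0$. For all $t\in I_*$, the normalized solution has the form \eqref{peak}, with positions $x_1\le\dots\le x_N$ given by \eqref{xm} and \eqref{data}. We have $x_j=x_{j+1}$ if and only if $\Delta^1_{N-j}=0$. Whenever the positions are distinct, the amplitudes are also given by \eqref{xm}.
\end{theorem}
\begin{proof}
Put $x_j=\cX(y_j,t)$. The labels of the points $y_j$ cut $\R$ into $N+1$ open intervals. On each of them $A/B$ is constant at $t=0$, and $A,B$ remain locally Lipschitz by \eqref{ab}. From \eqref{AB},
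\[
\frac d{dt}(A'B-AB')=(2s+r)A^2B^2-(2\gamma-r)A^2B^2=0.
\]
So the nonzero vector $(A,B)$ has constant direction on each interval. Either $B=0$ there and $X$ maps the interval to a point, or $p$ is a multiple of $e^{-2x}$ on its image. Hence $m=p_x+2p$ is supported in $\{x_j\}$. As $u$ is bounded and continuous, it has the form \eqref{peak}.

Let $w_j=e^{y_j-x}1_{x>y_j}$ and $\mathcal E_j=\operatorname{span}\{w_j,\dots,w_N\}$. Then $\cK=\sum m_j^0w_j\otimes w_j$ has range $\mathcal E_1$, and $\Pi_{y_j}\mathcal E_1=\mathcal E_j$. So $H_{y_j}$ preserves $\mathcal E_j$. Between consecutive peaks $\Psi_z$ is a multiple of $e^{-x}$, so $\Pi_{y_j}\Psi_z\in\mathcal E_j$.

The function $2\ip{w_j}{\Psi_z}=f_z(y_j)$ is a polynomial in $z$ of degree $N-j$, with leading coefficient $e^{-y_N}\prod_{i>j}m_i^0\sinh(y_i-y_{i-1})$. Therefore $w\mapsto\pi(\nu)=2\ip w{\Psi_{R-\nu}}$ maps $\mathcal E_j$ bijectively onto the polynomials of degree at most $k=N-j$. Expanding in eigenfunctions,
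\[
\ip{Hw}w=\sum_ia_i\pi(\nu_i)^2,\qquad\ip{JHw}w=\sum_i\frac{a_i}{\nu_i}\pi(\nu_i)^2.
\]
For $y=y_j$, the vector $g$ in \eqref{formula} lies in $\mathcal E_j$. It minimizes $\ip{Hw}w/\ip w{\Psi_R}^2$, and the minimum is $1/\ip{Hg}g$. Hence
\begin{equation}\label{min}
e^{2x_j}=2\min_{\deg\pi\le k,\ \pi(0)=1}\sum_ia_i\pi(\nu_i)^2=\frac{2\Delta_{k+1}^0}{\Delta_k^2},\qquad
u(x_j)=\frac{\sum_ia_i\nu_i^{-1}\pi(\nu_i)^2}{\sum_ia_i\pi(\nu_i)^2},
\end{equation}
where $\pi$ is the minimizer in the second formula. The Jacobi determinant identity now gives
\[
e^{-2x_j}-e^{-2x_{j+1}}=\frac{(\Delta_k^1)^2}{2\Delta_{k+1}^0\Delta_k^0},
\]
which is the collision criterion.

Fix a time without collision. Note that $\Delta_N^1\neq0$, since no $\nu_i$ vanishes. Freeze the $\nu_i$ and replace $a_i$ by $a_ie^{2\tau/\nu_i}$. Differentiating the minimum in \eqref{min} at $\tau=0$ gives $dx_j/d\tau=u(x_j)$. Theorem \ref{old} with $r=0$, $s=1$ gives $dx_j/d\tau=\frac12\sum_im_ie^{-2|x_j-x_i|}$, with $m_i$ as in \eqref{xm}. The matrix $(e^{-2|x_j-x_i|})$ is invertible, so these $m_i$ are the amplitudes of $u$.
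\end{proof}

\subsection{Data of finite energy}
\begin{theorem}\label{profile}
Let $r,s\in L^1_{\rm loc}(\R)$ and $u_0\in H^1(\R)$. For $t\in I_*$,
\begin{equation}\label{traces}
\int d\mu=\sum_i(R-\lambda_i)^{-2},\qquad\int u\,d\mu=\frac23\sum_i(R-\lambda_i)^{-3}.
\end{equation}
Let $t_*$, $\lambda_*$ and $c(t)$ be as in Theorem \ref{main}(d), and let $x(t)$ be a maximum point of $|u(\cdot,t)|$. As $t\to t_*$,
\begin{equation}\label{prof}
u(x(t),t)=c(t)+O(1),\qquad\big\|u(\cdot,t)-c(t)e^{-2|\cdot-x(t)|}\big\|_{H^1}=O(|c(t)|^{1/2}).
\end{equation}
If also $u_0\in L^1(\R)$, then the normalized solution satisfies
\begin{equation}\label{loc}
x(t)=\tfrac12\log\big(2a_*(t)\big)+o(1),
\end{equation}
where $a_*$ is the function \eqref{data} belonging to $\lambda_*$. Thus $\|u-u_*\|_{H^1}=o(\|u_*\|_{H^1})$, where $u_*$ is the 1-peakon solution with spectral data $(\lambda_*,a_*)$.
\end{theorem}
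\begin{proof}
\emph{Step 1: the traces.} By Lemma \ref{factor}, $K$ is Hilbert-Schmidt and its nonzero eigenvalues are $1/(R-\lambda_i)$. Since $\hat e_\xi\to0$ weakly as $|\xi|\to\infty$, we have $U\to0$. Hence $\int d\mu=\int l=\tr K^2$ and $\int u\,d\mu=\int Ul$. Moreover
\[
\tr K^3=6\iiint_{\xi<\eta<\zeta}A(\xi)^2A(\eta)B(\eta)B(\zeta)^2=3\int A^2\ip{Ke_\xi}{e_\xi}\,d\xi=\frac32\int Ul.
\]
This proves \eqref{traces}.

\emph{Step 2: the profile.} As before we may assume that $c\to+\infty$. By \eqref{rate} and \eqref{semi}, $\bar u=u(x(t),t)$ is the maximum of $u$ for $t$ near $t_*$, and $0<\bar u\le c$. We use the inequality of Constantin and Strauss \cite{CS}: integrating $u\le\bar u$ against the nonnegative measure $\mu+\operatorname{sgn}(x-x(t))uu_xdx$ gives
\[
\int u\,d\mu\le\bar u\int d\mu-\tfrac13\bar u^3.
\]
The eigenvalue $-1/\lambda_*$ is simple, so $\int d\mu=c^2+O(1)$ and $\int u\,d\mu=\frac23c^3+O(1)$. Therefore $(\bar u-c)^2(\bar u+2c)=O(c)$, that is, $\bar u=c+O(1)$. For $w=u-ce^{-2|\cdot-x(t)|}$ we get
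\[
\int\big(w^2+\tfrac14w_x^2\big)\le\int d\mu-2c\bar u+c^2=O(c).
\]
This proves \eqref{prof}.

\emph{Step 3: the nonlocal term.} Let $u_0\in L^1$ and $W=-\int_\xi^\infty n$. Put $\varphi=T^{-1}\Psi_{\lambda_*}$, so that $K\varphi=c\varphi$. We claim that, uniformly in $\xi$ as $t\to t_*$,
\begin{equation}\label{Wclaim}
W(\xi,t)=-c\,\|\Pi_\xi\hat\varphi\|^2+O(1).
\end{equation}
The time derivative of $T_\xi K_\xi T_\xi^{-1}$ is $T_\xi(\dot K_\xi+\kappa[V_\xi,K_\xi])T_\xi^{-1}$. Its trace norm is $O(\Lambda)$ on compact time intervals. By \eqref{lax}, \eqref{static} and $\tr V_\xi^2=0$, its trace is
\[
2s\|V\Pi_\xi\|_2^2-2\gamma\|\Pi_\xi V\|_2^2=sL-r\int_\xi^\infty l.
\]
So \eqref{W} and \eqref{fact} give
\begin{equation}\label{Wtr}
W(\xi,0)-W(\xi,t)=\tr\big((JH)_\xi H_\xi^{-1}-\cK_\xi\big),
\end{equation}
and $W(\cdot,0)$ is bounded.

Let $\varphi_0=\hat\Psi_{\lambda_*}$ and $H\varphi_0=\theta\varphi_0$. Write $J=\tilde J+c\,\varphi_0\otimes\varphi_0$ and $H=\tilde H+(\theta-1)\varphi_0\otimes\varphi_0$, so that
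\[
JH=\tilde J\tilde H+c\theta\,\varphi_0\otimes\varphi_0.
\]
The last term contributes $c\theta\|\Pi_\xi T^{-1}\varphi_0\|^2=c\|\Pi_\xi\hat\varphi\|^2$ to \eqref{Wtr}. Up to $t_*$, the operators $\tilde H^{\pm1}$ are bounded, $\tilde J$ and $\tilde H-1$ are bounded in Hilbert-Schmidt norm, and $\tilde J-\cK$ is bounded in trace norm. Hence $(\tilde J\tilde H)_\xi\tilde H_\xi^{-1}-\cK_\xi$ has bounded trace. Finally, with $\psi=\tilde H_\xi^{-1}\Pi_\xi\varphi_0$ and $\sigma=\ip\psi{\varphi_0}$,
\[
H_\xi^{-1}-\tilde H_\xi^{-1}=\frac{1-\theta}{1-\sigma+\theta\sigma}\,\psi\otimes\psi.
\]
The vector $\psi_1=\psi-\sigma\varphi_0$ satisfies $\ip{\tilde H\psi_1}{\psi_1}=\sigma(1-\sigma)$. So $0\le\sigma\le1$, and since $\tilde J\varphi_0=0$, we have $|\ip{\tilde J\tilde H\psi}\psi|\le C\sigma(1-\sigma)$. As $|1-\theta|\sigma(1-\sigma)\le1-\sigma+\theta\sigma$, this correction also contributes $O(1)$. This proves \eqref{Wclaim}.

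\emph{Step 4: the position.} Put $\rho(\xi)=\ip{d_\xi}\varphi/c$. The equation $K\varphi=c\varphi$ gives
\[
(1-K_\xi/c)\Pi_\xi\varphi=\rho(\xi)e_\xi,\qquad \varphi(\xi)=B\rho+A\ip{e_\xi}\varphi/c.
\]
Wherever $\|K_\xi\|\le c/2$, it follows that
\begin{equation}\label{rho}
\rho'=\frac{A\varphi}c=\Big(\frac nc+\frac l{2c^2}\ip{(1-K_\xi/c)^{-1}\hat e_\xi}{\hat e_\xi}\Big)\rho.
\end{equation}
So $\rho$ has a finite nonzero limit at $+\infty$. At $t=0$ this shows that $f_{\lambda_*}$ can be normalized as in \eqref{jost}, and we do so. By \eqref{asym}, $\Pi_\xi\varphi=e_\xi+o(\|e_\xi\|)$ as $\xi\to\infty$. Hence $\rho(+\infty)=1$ for every $t$. Also
\[
\|\varphi\|^2=\ip{H^{-1}\Psi_{\lambda_*}}{\Psi_{\lambda_*}}=\frac1{4a_*(t)}.
\]

Fix a small $\eps>0$ and choose $\xi=\xi(t)$ with $\|\Pi_\xi\hat\varphi\|^2=\eps$. The operator $K-c\,\hat\varphi\otimes\hat\varphi$ is bounded in Hilbert-Schmidt norm. So for $t$ near $t_*$ we have $\|K_\xi\|_2\le2\eps c$, and $|W(\xi,t)|\le2\eps c$ by \eqref{Wclaim}. Integrating \eqref{rho} over $(\xi,\infty)$ gives $\rho(\xi)=1+O(\eps)$. Therefore
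\[
\frac\eps{4a_*(t)}=\|\Pi_\xi\varphi\|^2=\tfrac12e^{-2X(\xi,t)}(1+O(\eps)).
\]
Choose $\eta$ with $X(\eta,t)=x(t)$. By Step 2, $\ip{K\hat e_\eta}{\hat e_\eta}=c+O(1)$, so $\ip{\hat e_\eta}{\hat\varphi}^2\to1$. Hence $\|\Pi_\xi\hat e_\eta\|^2\to\eps$, which means that $e^{2x(t)-2X(\xi,t)}\to\eps$. Thus every limit point of $e^{2x(t)}/(2a_*(t))$ is $1+O(\eps)$. Letting $\eps\to0$ gives \eqref{loc}.
\end{proof}

\subsection{Constant coefficients}
For the equation originally proposed in \cite{CCH}, the results take a simple form.

\begin{corollary}
Let $r\neq0$ and $s$ be constants, and let $u_0\in\Hul$. The solution exists for all $t\ge0$ if and only if $rm_0$ is a nonnegative measure, and then $|u|\le1/(|r|t)$. Otherwise it blows up at $t_*=1/\max\spec(-r\cK)$. In that case, if $u_0\in H^1\cap L^1$, the peak of the normalized solution is at
\[
x(t)=\frac{r+2s}{2r}\log(t_*-t)+\mathrm{const}+o(1).
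\]
Only the zero solution exists for all $t\in\R$.
\end{corollary}
\begin{proof}
The operator $1+rt\cK$ is invertible for all $t\ge0$ if and only if $r\cK\ge0$. By Lemma \ref{form}(i) this means $rm_0\ge0$, and then $\|J\|\le1/(|r|t)$. Negative times are treated in the same way. The position follows from \eqref{loc}, since $a_*(t)=a_*(0)(1-t/t_*)^{(r+2s)/r}$.
\end{proof}

So the peak has a finite limit exactly when $r+2s=0$, the case excluded from Theorem \ref{old}. We close the section with two examples.

\begin{enumerate}
\item \textit{1-peakon.} For arbitrary $r(t),s(t)$, Theorem \ref{hankel} gives
\[
u=\frac{e^{-2|x-x_1(t)|}}{R(t)-\lambda_1},\qquad x_1(t)=x_1(0)+\frac12\int_0^t\frac{r+2s}{R-\lambda_1}\,d\tau.
\]
If $r=\cos t$, it exists for all time exactly when $|\lambda_1|>1$. For a general datum the corresponding condition is $\|\cK\|<1$.

\item \textit{2-peakon.} Take $r=-1$, $s=1$, $m_1^0=m_2^0=\frac32$ and $y_2=-y_1=\frac12\log3$. Then $\nu_1=1-t$, $\nu_2=2-t$ and $a_i=1/\nu_i$, so that
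\[
m_1=m_2=\frac1{1-t}+\frac1{2-t},\qquad x_2-x_1=\log(3-2t).
\]
Here $t_*=1$ and $c=1/(1-t)$. The two peakons merge to form the limiting one. The gap between them has length about $2/c$. On it $u_x=O(1)$, while the limiting peakon has slope of size about $2c$. Hence the exponent $\frac12$ in \eqref{prof} cannot be lowered.
\end{enumerate}

\section{Conclusion and Discussions}
The Hankel formulas of \cite{CCH} are the finite-rank case of \eqref{formula}, which solves the GNCH equation for all real locally integrable coefficients and all data in $\Hul$. The two coefficients play different roles. The function $r$ shifts the spectrum, and so fixes the lifespan and the blow-up rate. The combination $r+2s$ changes the spectral weights, and so fixes where the blow-up occurs.

Uniqueness and the exact lifespan are statements about conservative solutions with uniformly local energy bounds. The examples in \cite{CCH} continue the peakon formulas past a zero of some $\nu_i$. At such a time the amplitude is infinite, so those continuations leave this class, and we have not studied which of them should be selected. We have also not classified the blow-up profiles of infinite energy. The constant solution shows that they need not be peakons.

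\end{document}
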